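\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,parskip,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\ta}{\widetilde{\alpha}}
\newcommand{\tb}{\widetilde{\beta}}
\newcommand{\fb}{f_\bullet}
\newcommand{\gb}{g_\bullet}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ent}{\operatorname{Ent}}
\title{Gateways between general Markov processes and Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

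\begin{document}

\begin{abstract}
A gateway links a Markov process to a continuous-time Markov chain on $\ZZ_+$ by two intertwining Markov kernels, whose product is the transition kernel of the process at a warm-up time. The known examples come from Bessel and Laguerre processes and rest on explicit formulas. We characterize the Markov processes, on an arbitrary standard Borel space, that have a gateway to an irreducible non-explosive chain: they are those whose transition probabilities are mutually equivalent at some time. The warm-up time can be taken arbitrarily small exactly when this holds at all positive times, as it does for every irreducible strong Feller process. No reversibility, ergodicity or spectral assumption is needed. For one-dimensional diffusions with a reflecting boundary, we also construct a canonical symmetric gateway to an isospectral birth-death chain, whose rates solve the Kac--van Moerbeke lattice as functions of the warm-up time.
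\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Markov processes on continuous spaces are usually related to Markov chains by limit theorems. In a few cases the relation is exact. Miclo and Patie \cite{MP1} found that the semigroup $P$ of a squared Bessel process and the semigroup $\QQ$ of a linear birth-death chain satisfy, for all $t\ge0$,
\begin{equation}\label{eq:gateway}
P_t\Lambda=\Lambda\QQ_t,\qquad \QQ_t\tL=\tL P_t,\qquad \Lambda\tL=P_\tau ,
\end{equation}
where $\Lambda$ is a Poisson kernel, $\tL$ is a gamma kernel and $\tau>0$ is a constant. The first two identities are intertwining relations in the sense of Rogers and Pitman \cite{RP}, and they are called gateways in \cite{MP1}. The three together form an interweaving relation with warm-up time $\tau$, see \cite{MP2}. They give $P_{t+\tau}=\Lambda\QQ_t\tL$, so that a single chain reproduces, without error, every transition kernel of the process from time $\tau$ on. The smaller $\tau$ is, the more of the process the chain retains.

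Intertwinings between continuous and discrete dynamics have been obtained for the Thoma cone by Borodin and Olshanski \cite{BO}, and for multivariate Laguerre processes by Assiotis \cite{As}; see also the recent work of Kawamoto and Shibukawa \cite{KS}. Miclo, Patie and Sarkar \cite{MPS} went beyond diffusions and reversibility. They proved the first identity in \eqref{eq:gateway} for a class of spectrally negative self-similar processes and for their ergodic counterparts, and derived scaling limits, spectral expansions and rates of convergence from it. All these works rely on an explicit action of the generator on polynomials. One might therefore expect gateways to be a feature of exactly solvable models. To our knowledge, no general existence result is available.

We show that solvability plays no role. A Markov semigroup satisfies \eqref{eq:gateway} for some irreducible non-explosive chain if and only if, for some $t$, the measures $P_t(x,\cdot)$ have the same null sets for all $x$. The warm-up time can be made arbitrarily small if and only if this holds for all $t>0$. This is the regularity condition of Doob's ergodic theorem, see \cite[Chapter 4]{DZ}. It is met by Brownian motion on manifolds, by stable processes and by many hypoelliptic and infinite-dimensional diffusions.

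The closest general result is in discrete time. Kendall and Montana \cite{KM} proved that the square of a kernel with a density is a countable sum of product kernels, and so obtained a latent discrete chain. In our notation, this gives a factorization $P_\tau=\Lambda\tL$ and a stochastic matrix $\tL\Lambda$ intertwined with $P_\tau$. Such a matrix need not embed in a continuous-time semigroup, and it says nothing about times that are not multiples of $\tau$. Continuous time brings two difficulties. A chain may sit in one state for much longer than $\tau$, and it may also make many jumps in a very short time. Both events have to be compensated exactly, with nonnegative rates, although $P$ cannot be run backwards.

Our proof has three steps. We first represent $P$ by a countable network of bounded delays with one distinguished holding state. We then realize each delay exactly by countably many lines of exponential holding times, in which each generation of lines corrects the error of the previous one. This costs some arbitrarily small negative weights. Finally, we remove these by two changes of basis that go through the distinguished state. Lines of holding times are Erlang's method of stages, which also underlies the realization theorems of Kingman \cite{Ki} and O'Cinneide \cite{OC}. Gaining positivity by elementary conjugations is an idea familiar from symbolic dynamics \cite{BH}.

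In dimension one there is a canonical answer. We associate with any diffusion having a reflecting boundary, and with any $\tau>0$, a birth-death chain that satisfies \eqref{eq:gateway} as well as $\tL\Lambda=\QQ_\tau$. Its spectral measure is an exponential tilt of that of the diffusion. The link between such tilts and integrable lattices is classical \cite{KvM,Mo,VA}. The point here is that the intertwining operators are Markov kernels, which we deduce from the total positivity theorem of Karlin and McGregor \cite{KMcG}. For squared Bessel processes this gives back the Poisson kernel.

Section~\ref{s:main} states the results and Section~\ref{s:ex} illustrates them. All proofs are in Section~\ref{s:proofs}, where the three steps above occupy Subsections~\ref{ss:network}, \ref{ss:delay} and \ref{ss:main}.

\subsection{Notations and Preliminaries}
Throughout, $E$ is a standard Borel space and $P=(P_t)_{t\ge0}$ is a semigroup of Markov kernels on $E$, with $(t,x)\mapsto P_t(x,B)$ measurable for each Borel set $B$. Kernels act on functions to their right and on measures to their left. For a function $f$ and a measure $g$, we write $gf=\int f\,dg$, and $f\otimes g$ for the kernel $f(x)g(dy)$. Identities and inequalities between functions are meant pointwise, and those between measures setwise. On a countable set, $\pi h=\sum_n\pi(n)h(n)$.

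A \emph{Markov chain} is always an irreducible and non-explosive continuous-time chain on $\ZZ_+$, whose generator $\GG$ has finite entries and zero row sums. It is \emph{upward skip-free} if $\GG(n,m)=0$ for $m\ge n+2$.

\section{Main Results}\label{s:main}

\subsection{Existence of gateways}

\begin{definition}
A \emph{gateway} for $P$ with \emph{warm-up time} $\tau>0$ consists of the semigroup $\QQ$ of a Markov chain, a Markov kernel $\Lambda$ from $E$ to $\ZZ_+$ and a Markov kernel $\tL$ from $\ZZ_+$ to $E$, such that \eqref{eq:gateway} holds for all $t\ge0$. It is \emph{symmetric} if, in addition, $\tL\Lambda=\QQ_\tau$.
\end{definition}

We require all three identities because the first two alone may be void: they hold for any two positive recurrent processes, with constant kernels. Let us set, with $\inf\emptyset=\infty$,
\[
t_P=\inf\{t>0;\ \text{the measures } P_t(x,\cdot),\ x\in E, \text{ are mutually equivalent}\}.
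\]

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item \textbf{Necessity.} If $P$ has a gateway with warm-up time $\tau$, then $\tau\ge t_P$.
\item \textbf{Existence.} For every $\tau>340\,t_P$, $P$ has a gateway with warm-up time $\tau$.
\end{enumerate}
In particular, $P$ has a gateway if and only if $t_P<\infty$, and it has one for every warm-up time $\tau>0$ if and only if $t_P=0$.
\end{theorem}
The proof is completed in Section~\ref{ss:main}.

\begin{remark}
If $\nu$ is an invariant distribution of $P$, then $\nu\Lambda$ is one for $\QQ$. As in \cite{MP2}, the contraction of relative entropy by Markov kernels gives, for every initial law $\nu_0$,
\[
\Ent(\nu_0P_{t+\tau}\,|\,\nu)\le\Ent(\nu_0\Lambda\QQ_t\,|\,\nu\Lambda)\le\Ent(\nu_0P_t\,|\,\nu).
\]
The same holds in total variation. When $t_P=0$, the whole profile of convergence to equilibrium of $P$ is thus that of a countable chain, up to an arbitrarily small time shift.
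\end{remark}

\begin{remark}
We have not optimized the constant $340$. The chain that we construct is not skip-free, and in general no skip-free chain will do, by Theorem~\ref{thm:1d}\eqref{it:natural} below. We do not know whether the gateway can always be chosen symmetric.
\end{remark}

\subsection{Scaling limit}
As the warm-up time vanishes, any family of gateways approximates the process.

\begin{theorem}\label{thm:limit}
Let $E$ be Polish and let $X$ be a Markov process with semigroup $P$. Assume that $t_P=0$ and that $P_t(x,\cdot)\to\delta_x$ weakly as $t\to0$, for all $x$. For each $\tau>0$, take any gateway with warm-up time $\tau$, and let $\XX^\tau$ be its chain. Then there are maps $z_\tau:\ZZ_+\to E$ such that, for every $x\in E$, if $\XX^\tau_0$ has law $\Lambda(x,\cdot)$ and $X_0=x$,
\[
\big(z_\tau(\XX^\tau_t)\big)_{t>0}\longrightarrow (X_t)_{t>0}\quad\text{as }\tau\to0,
\]
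in the sense of finite-dimensional distributions.
\end{theorem}
The proof is given in Section~\ref{ss:limit}.

\subsection{One-dimensional diffusions and birth-death chains}
Let now $P$ be the semigroup of a conservative regular diffusion on an interval $E$, with scale function $s$ and speed measure $\mathrm m$. Suppose that the left endpoint $l$ is reflecting (possibly sticky) or entrance, and include it in $E$. Set
\[
\chi_0=1,\qquad \chi_{k+1}(x)=\int_l^x ds(y)\int_{[l,y]}\chi_k\,d\mathrm m,\qquad
\Phi_x(\lambda)=\sum_{k\ge0}(-\lambda)^k\chi_k(x).
\]
We recall from \cite{IM,Ko} that there is a measure $\Delta$ on $[0,\infty)$ such that $f\mapsto\int f(x)\Phi_x\,\mathrm m(dx)$ is unitary from $\LL^2(\mathrm m)$ onto $\LL^2(\Delta)$, and such that the transition density with respect to $\mathrm m$ is
\begin{equation}\label{eq:spectral}
p_t(x,y)=\int e^{-\lambda t}\Phi_x(\lambda)\Phi_y(\lambda)\Delta(d\lambda).
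\end{equation}
We assume that
\begin{equation}\label{eq:theta}
\vartheta(t)=p_t(l,l)=\int e^{-\lambda t}\Delta(d\lambda)<\infty\quad\text{for all } t>0.
\end{equation}
This always holds at a reflecting boundary, where $\int(1+\lambda)^{-1}\Delta(d\lambda)<\infty$. At an entrance boundary it holds, by Fatou's lemma, when $p_t(x,x)$ stays bounded as $x\downarrow l$. For $\tau>0$, let $H_0=\widehat H_0=1$ and
\[
H_n=\det\big[(-\partial_\tau)^{i+j}\vartheta(\tau)\big]_{0\le i,j<n},\qquad
\widehat H_n=\det\big[(-\partial_\tau)^{i+j+1}\vartheta(\tau)\big]_{0\le i,j<n}.
\]

\begin{theorem}\label{thm:1d}
Under these assumptions, items \eqref{it:sym} to \eqref{it:toda} hold for every $\tau>0$.
\begin{enumerate}
\item\label{it:sym} \textbf{Symmetric gateway.} $P$ has a symmetric gateway, with warm-up time $\tau$, to the birth-death chain with birth and death rates
\begin{equation}\label{eq:rates}
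b_n=\frac{H_n\widehat H_{n+1}}{H_{n+1}\widehat H_n}\quad(n\ge0),\qquad
d_n=\frac{H_{n+1}\widehat H_{n-1}}{H_n\widehat H_n}\quad(n\ge1),\qquad d_0=0 .
\end{equation}
The semigroups $P$ on $\LL^2(\mathrm m)$ and $\QQ$ on $\ell^2(\mathrm m\Lambda)$ are unitarily equivalent.
\item\label{it:unique} \textbf{Uniqueness.} This gateway satisfies $\Lambda(l,\cdot)=\delta_0$, and its kernels are adjoint, that is, $\mathrm m(dx)\Lambda(x,n)=c_n\tL(n,dx)$ for some constants $c_n>0$. No other birth-death chain occurs in a gateway with warm-up time $\tau$ having these two properties.
\item\label{it:toda} \textbf{Integrable flow.} The rates solve the Kac--van Moerbeke lattice
\[
\partial_\tau b_n=b_n(d_n-d_{n+1}),\qquad \partial_\tau d_{n+1}=d_{n+1}(b_n-b_{n+1}),\qquad n\ge0 .
\]
\item\label{it:natural} \textbf{Natural boundaries.} In contrast, a regular diffusion with two natural boundaries has no gateway to an upward skip-free chain.
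\end{enumerate}
\end{theorem}
The proof is given in Section~\ref{ss:1d}.

\section{Examples}\label{s:ex}

\subsection{Strong Feller processes}
Suppose that, for each $t>0$, $P_t$ maps bounded measurable functions to continuous ones and every $P_t(x,\cdot)$ charges every nonempty open set. Then $t_P=0$ by Khasminskii's theorem \cite[Proposition 4.1.1]{DZ}. This covers many stochastic partial differential equations with non-degenerate noise \cite[Chapter 7]{DZ}. Plainly, $t_P=0$ also holds when there is a strictly positive transition density. Hence Brownian motion on a connected stochastically complete manifold, isotropic stable processes and hypoelliptic Ornstein--Uhlenbeck processes have gateways with every warm-up time.

\subsection{Self-similar Markov processes}
For the generator $x\partial^2+\beta\partial$ with $\beta>0$, $\vartheta(t)$ is proportional to $t^{-\beta}$. Then \eqref{eq:rates} gives $b_n=(n+\beta)/\tau$ and $d_n=n/\tau$, and $\Lambda(x,\cdot)$ is the Poisson law with mean $x/\tau$, as in \cite{MP1}.

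Theorem~\ref{thm:main} applies to self-similar processes of any index, with jumps of either sign, as soon as their transition probabilities are equivalent. It also shows that the relation proved in \cite{MPS} cannot always be completed to \eqref{eq:gateway}. When the Bernstein function $\phi\ne0$ of that paper is bounded, the process issued from $x$ stays below $x+\phi(\infty)t$ and has mean $x+\phi(1)t$. So $P_t(x,\cdot)$ and $P_t(1,\cdot)$ are not equivalent for large $x$, and $t_P=\infty$.

\subsection{Brownian motion on an interval and on the line}
For $\partial^2$ on $[0,\pi]$ with reflection at both ends, $\vartheta(t)=\pi^{-1}\sum_{k\in\ZZ}e^{-k^2t}$. Hankel determinants of this theta function therefore define birth-death chains with spectrum exactly $\{-k^2;\ k\in\ZZ_+\}$, each of them symmetrically interweaved with reflected Brownian motion. Brownian motion on $\RR$ has gateways with every warm-up time, but none to a skip-free chain.

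\section{Proof of the Main Results}\label{s:proofs}

We start with some consequences of regularity. The last one is the theorem of Kendall and Montana \cite{KM}, of which we include a short proof.

\begin{lemma}\label{lem:reg}
If $t_P<\infty$, there is a probability $\mu$ equivalent to $P_t(x,\cdot)$ for all $x\in E$ and $t>t_P$. Moreover:
\begin{enumerate}
\item\label{it:cont} For any finite measure $g\ll\mu$, $t\mapsto gP_t$ is continuous in total variation on $(0,\infty)$. Hence so is $t\mapsto P_t(x,\cdot)$ on $(t_P,\infty)$.
\item\label{it:KM} For $t>2t_P$, $P_t$ is a countable sum of kernels $a\otimes b$, with $a\ge0$ bounded and $b\ll\mu$ a finite measure.
\end{enumerate}
\end{lemma}

\begin{proof}
If all the $P_t(y,\cdot)$ are equivalent to $\mu$, so is their mixture $P_{t+s}(x,\cdot)$. This gives the first claim, and shows that $\mu P_s$ is equivalent to $\mu$. Thus $g\mapsto gP_s$ is a weakly measurable contraction semigroup on the separable space $\LL^1(\mu)$. Such a semigroup is strongly continuous on $(0,\infty)$, by Pettis' theorem and \cite[Theorem 10.2.3]{HP}. This proves \eqref{it:cont}.

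For \eqref{it:KM}, write a jointly measurable density of $P_{t/2}$ as $\sum_kp_k$ with $0\le p_k\le1$. Then $P_t$ has density $\sum_{k,k'}\langle p_k(x,\cdot),p_{k'}(\cdot,y)\rangle_{\LL^2(\mu)}$. Take nested countable Borel partitions of $\{f\in\LL^2(\mu);\ 0\le f\le1\}$ with mesh tending to $0$. The infimum of the scalar product over the pair of cells containing $(f,f')$ is nonnegative and increases to $\langle f,f'\rangle$. By telescoping, the scalar product is a countable nonnegative combination of indicators of rectangles, and the claim follows.
\end{proof}

\subsection{A network of delays}\label{ss:network}
In this subsection we assume that $t_P<1/2$ and we set $\ell=70$. We identify a bounded function $f$ and a finite measure $g$ with their orbits $f(t)=P_tf$ and $g(t)=gP_t$, and a dot denotes the time derivative. For a continuous function $k$ on $[0,\infty)$ with bounded support, and $t,t'$ beyond that support, we write
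\begin{gather*}
(f*k)(t)=\int_0^\infty f(t-r)k(r)\,dr,\qquad (k*g)(t)=\int_0^\infty k(r)g(t-r)\,dr,\\
[f,k,g](t,t')=\int_0^\infty\!\!\int_0^\infty k(r+r')\,f(t-r)\otimes g(t'-r')\,dr\,dr'.
\end{gather*}
Splitting the convolution integral at $r$, and integrating by parts in $r'$ when $k$ and $g$ are continuously differentiable, give respectively
\begin{equation}\label{eq:leibniz}
\begin{aligned}
[f,k_1*k_2,g]&=[f,k_1,k_2*g]+[f*k_1,k_2,g],\\
[f,\dot k,g](t,t')&=[f,k,\dot g](t,t')-(f*k)(t)\otimes g(t').
\end{aligned}
\end{equation}

The next result describes, up to normalization, a semi-Markov process. It goes from node $i$ to node $j$ with a delay of density $k_{ij}$, and each node is joined without delay, in both directions, to a holding state $o$.

\begin{proposition}\label{prop:network}
There exist a countable set $I$, bounded functions $f_o>0$ and $f_i\ge0$, finite measures $g_o\ne0$ and $g_i$, positive numbers $c$, $\bar\rho$ and $\xi_i$, and continuous functions $k_{ij}\ge0$ vanishing on $[\ell,\infty)$, where $i,j\in I$, such that $\sum_if_i\otimes g_i=P_{10}$ and
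\begin{gather}
\dot f_o=\sum_i\xi_if_i-cf_o,\qquad \dot g_o=\sum_j\xi_jg_j-cg_o\qquad\text{on }[0,\infty),\label{eq:N1}\\
f_j=\sum_if_i*k_{ij}+\xi_jf_o,\qquad g_i=\sum_jk_{ij}*g_j+\xi_ig_o\qquad\text{on }[\ell,\infty),\label{eq:N2}\\
f_o(t)\otimes g_o(t')+\sum_{i,j}[f_i,k_{ij},g_j](t,t')=\bar\rho\,P_{t+t'+10},\qquad t,t'\ge\ell.\label{eq:N3}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1: the holding state.} By Lemma~\ref{lem:reg}\eqref{it:KM}, $P_1\ge a\otimes b$ for some bounded $a\ge0$ with $\mu a>0$ and some nonzero $b\ll\mu$. The function $r\mapsto bP_ra$ is continuous on $(0,\infty)$ and positive for $r\ge1/2$. Put
\[
a^\circ=\int_0^2P_ta\,dt,\qquad b^\circ=\int_0^2bP_t\,dt,\qquad c_0=\int_0^1bP_ra\,dr>0 .
\]
Using $P_1\ge a\otimes b$ for $t\in[1,2]$, we get $a^\circ\ge c_0a$ and $b^\circ\ge c_0b$. Let $c=4+1/c_0$, $\varphi^\circ=ca^\circ+P_2a-a$, and
\[
\fb=P_1a^\circ,\qquad \varphi=P_1\varphi^\circ,\qquad \gb=b^\circ P_1,\qquad \gamma=(cb^\circ+bP_2-b)P_1 .
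\]
Then $\fb>0$, $\gb$ is equivalent to $\mu$, and
\begin{equation}\label{eq:carrier}
\dot f_\bullet+c\fb=\varphi\ge4\fb,\qquad \dot g_\bullet+c\gb=\gamma\ge4\gb .
\end{equation}
Since $P_r\ge(bP_{r-2}a)\,a\otimes b$, there is a constant $C$ with $a\otimes b\le CP_r$ for all $r\in[4,8]$. Hence $P_sa\otimes bP_t\le CP_9$ for $s\in[0,2]$ and $t\in[1,3]$. Multiplying $a$ by a small constant and keeping $c$ unchanged preserves \eqref{eq:carrier}. So we may assume that the kernel $P_9-\varphi^\circ\otimes\gb-a^\circ\otimes\gamma$ is nonnegative. Multiplying it on the left by $P_1$ and using Lemma~\ref{lem:reg}\eqref{it:KM}, we find that $\varphi\otimes\gb\le P_{10}$ and that
\[
P_{10}-\varphi\otimes\gb-\fb\otimes\gamma+3\fb\otimes\gb=\sum_{i\ge1}a_i\otimes b_i
\]
with $a_i\ge0$ and $0\le b_i\ll\mu$. By splitting each term according to the values of $a_i/\fb$ and $db_i/d\gb$, we may suppose that $a_i\le C_i\fb$ and $b_i\le C_i\gb$ for some constants $C_i$.

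\emph{Step 2: the nodes.} Set $a_0=0$ and $b_0=0$. Choose $\epsilon_i>0$, $i\ge0$, with $\sum_{i\ge0}\epsilon_i^2=1$ and $\sum_{i\ge1}\epsilon_iC_i\le1$. Then $\bar a=\sum\epsilon_ia_i\le\fb$ and $\bar b=\sum\epsilon_ib_i\le\gb$. Let $I=\ZZ_+\cup\{+,-\}$ and $\epsilon_\pm=1$, and define
\begin{gather*}
(f_i,g_i)=(a_i+\epsilon_i\fb,\ b_i+\epsilon_i\gb),\quad i\in\ZZ_+,\\
(f_+,g_+)=(\varphi-\bar a-2\fb,\ \gb),\qquad (f_-,g_-)=(\fb,\ \gamma-\bar b-2\gb).
\end{gather*}
Expanding the sums and using \eqref{eq:carrier}, we obtain
\begin{equation}\label{eq:nodes}
\sum_{I}f_i\otimes g_i=P_{10},\quad \sum_{I}\epsilon_if_i=\varphi,\quad\sum_{I}\epsilon_ig_i=\gamma,\quad f_i\ge\epsilon_i\fb,\quad g_i\ge\epsilon_i\gb .
\end{equation}

\emph{Step 3: the delays.} Let $\rho$ be a continuous probability density, positive on $(10,70)$ and zero elsewhere, with mean $\bar\rho$. Let $\sigma$ be a smooth probability density supported in $[20,30]$. Define
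\begin{gather*}
A_{ij}(s)=\rho(s)\,g_iP_{s-10}f_j,\quad U_i(s)=\sigma(s)\,g_iP_{s-10}\fb,\quad V_j(s)=\sigma(s)\,\gb P_{s-10}f_j,\\
R_i(s)=\dot U_i(s)+cU_i(s)=\dot\sigma(s)\,g_iP_{s-10}\fb+\sigma(s)\,g_iP_{s-10}\varphi,\\
W_{ij}=\epsilon_iV_j+\epsilon_jU_i-R_i*V_j .
\end{gather*}
These functions are continuous by Lemma~\ref{lem:reg}\eqref{it:cont}. The first identity in \eqref{eq:nodes} gives
\begin{gather*}
\sum_if_i*A_{ij}=f_j,\qquad \sum_if_i*U_i=\fb,\qquad \sum_if_i*R_i=\varphi,\\
\sum_jA_{ij}*g_j=g_i,\qquad \sum_jV_j*g_j=\gb,\qquad \sum_{i,j}[f_i,A_{ij},g_j](t,t')=\bar\rho P_{t+t'+10},
\end{gather*}
and an integration by parts gives $R_i*\gb=U_i*\gamma$. Consequently
\begin{align*}
\sum_if_i*W_{ij}&=\varphi*V_j+\epsilon_j\fb-\varphi*V_j=\epsilon_j\fb,\\
\sum_jW_{ij}*g_j&=\epsilon_i\gb+U_i*\gamma-R_i*\gb=\epsilon_i\gb .
\end{align*}
Next, \eqref{eq:leibniz} yields
\[
\sum_{i,j}[f_i,R_i*V_j,g_j]=\sum_i[f_i,U_i,\gamma]-\fb(t)\otimes\gb(t')+\sum_j[\varphi,V_j,g_j],
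\]
whence $\sum_{i,j}[f_i,W_{ij},g_j](t,t')=\fb(t)\otimes\gb(t')$. Thus, for every $\delta>0$, the identities \eqref{eq:N1}--\eqref{eq:N3} hold with
\[
k_{ij}=A_{ij}-\delta^2W_{ij},\qquad f_o=\delta\fb,\qquad g_o=\delta\gb,\qquad \xi_i=\delta\epsilon_i .
\]
It remains to make $k_{ij}$ nonnegative. By the inequalities in \eqref{eq:nodes}, $\epsilon_iV_j(s)$ and $\epsilon_jU_i(s)$ are at most $\sigma(s)g_iP_{s-10}f_j$. Since $\fb\le\varphi$ and $\varphi\otimes\gb\le P_{10}$, we also have, for $r$ and $s-r$ in $[20,30]$,
\[
|R_i(r)|V_j(s-r)\le C\,g_iP_{r-10}(\varphi\otimes\gb)P_{s-r-10}f_j\le C\,g_iP_{s-10}f_j .
\]
So $|W_{ij}(s)|\le C'\one_{[20,60]}(s)\,g_iP_{s-10}f_j$, with $C'$ depending only on $\sigma$. As $\rho$ is bounded away from $0$ on $[20,60]$, one small $\delta$ works for all $i$ and $j$.
\end{proof}

\subsection{Exact realization of a delay}\label{ss:delay}
The next statement does not involve $P$. It is essential that its constant $C$ does not depend on $\varepsilon$.

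\begin{proposition}\label{prop:delay}
Let $c,\ell>0$, and let $k\ge0$ be continuous on $[0,\infty)$ and vanish on $[\ell,\infty)$. There is $C<\infty$ with the following property. For every $\varepsilon\in(0,1]$, there exist a countable set $N$, a matrix $Z$ on $N$ with nonnegative off-diagonal entries, positive vectors $\pi$ and $h$, and smooth functions $u_n,v_n$ on $[0,\infty)$, $n\in N$, vanishing on $[\ell,\infty)$, such that:
\begin{enumerate}
\item\label{D1} $\dot u=uZ$, $\dot v=Zv$, and $\sum_nu_n(s)v_n(t)=k(s+t)$ for all $s,t\ge0$;
\item\label{D2} $u_n\ge-\varepsilon\pi(n)$, $v_n\ge-\varepsilon h(n)$, $\int|u_n|\le\pi(n)$ and $\int|v_n|\le h(n)$;
\item\label{D3} the vectors $\iota=-\pi Z-c\pi$ and $\eta=-Zh-ch$ satisfy $\iota\ge\pi$ and $\eta\ge h$;
\item\label{D4} $\iota h+\pi\eta+\sum_n\big(|u_n(s)|+\pi(n)\big)\big(|v_n(t)|+h(n)\big)\le C$ for all $s,t\ge0$;
\item\label{D5} there are finite sets $N_r\uparrow N$ such that the sum of $\pi(n)Z(n,m)h(m)$, over the pairs $(n,m)$ with exactly one element in $N_r$, tends to $0$.
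\end{enumerate}
Each coordinate of $uZ$ and of $Zv$ is a normally convergent series.
\end{proposition}

\begin{proof}
We build an increasing sequence of finite systems. The data $u_n,v_n,\pi(n),h(n)$ of a state are never modified once it has been created. Each state also has a position $p_n\in(0,\ell)$, and $Z(n,m)>0$ only if $p_n<p_m$. The functions $u_n$ and $v_n$ belong to $\mathbf C_c^\infty(\RR)$, satisfy \eqref{D2} on the whole of $\RR$, and vanish on $[p_n,\infty)$ and $[\ell-p_n,\infty)$ respectively. The \emph{defects} of a finite system are the functions on $[0,\infty)$
\[
\delta_n=\dot u_n-(uZ)_n,\qquad \widehat\delta_n=\dot v_n-(Zv)_n,\qquad \delta_\partial=k-\sum_nu_n(\cdot)v_n(0).
\]
They are continuous and vanish from $p_n$, $\ell-p_n$ and $\ell$ on, respectively. Put $\kappa=c+2$. We use three operations.

\emph{Incoming lines.} Let $m$ be a state. Let $\psi\in\mathbf C_c^\infty(\RR)$, the \emph{profile}, be supported in $[-1,p_m]$, and let $a>0$, the \emph{amplitude}, satisfy
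\begin{equation}\label{eq:amplitude}
(\ell+1)\|\psi\|_\infty\le a,\qquad \psi\ge-\varepsilon a .
\end{equation}
Take a large integer $J$ and let $q=J/p_m$. Add new states $j=1,\dots,J-1$, with $p_j=p_m-j/q$, $Z(j,j)=-q$ and $Z(j,j-1)=q$, where the state $0$ stands for $m$. Set
\[
u_j(s)=\frac{\psi(s+j/q)}q,\quad v_j(t)=v_m(t-j/q),\quad \pi(j)=\frac{ae^{\kappa p_j}}q,\quad h(j)=h(m)e^{\kappa j/q}.
\]
The support conditions and \eqref{D2} hold for these states. As $q\to\infty$, we have the following.
\begin{itemize}
\item[(a)] The defect $\delta_m$ is replaced by $\delta_m-\psi(\cdot+1/q)$. The other defects of the old states do not change. For the new states,
\begin{align*}
\delta_j(s)&=q^{-1}\dot\psi(s+j/q)+\psi(s+j/q)-\psi(s+(j+1)/q),\\
\widehat\delta_j(t)&=\dot v_m(t-j/q)+q\big(v_m(t-j/q)-v_m(t-(j-1)/q)\big).
\end{align*}
The first formula also holds for $j=J-1$, since $\psi(s+p_m)=0$ for $s\ge0$. By Taylor's formula, $\|\delta_j\|_\infty/\pi(j)$ and $\|\widehat\delta_j\|_\infty/h(j)$ are $\mathrm O(1/q)$, uniformly in $j$.
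\item[(b)] The ratios $\iota(j)/\pi(j)$ and $\eta(j)/h(j)$ equal $q(1-e^{-\kappa/q})-c$, which tends to $2$, except that $\iota(J-1)/\pi(J-1)=q-c$. So they are eventually at least $3/2$. For the old states, the only change is that $\iota(m)$ decreases by $q\pi(1)\le ae^{\kappa\ell}$.
\item[(c)] Since $\int|v_m|\le h(m)$, eventually $q^{-1}\sum_j|v_m(t-j/q)|\le2h(m)$ for all $t$. Hence $\delta_\partial$ changes by at most $2\|\psi\|_\infty h(m)$.
\end{itemize}
Define the \emph{cost} of the line as the supremum over $s,t$ of the contribution of its states to the left side of \eqref{D4}, at the time of its creation, plus the weight $\pi(1)Z(1,m)h(m)$ of the edge that attaches it. By (b), (c) and $|u_j|\le\pi(j)$, the cost is eventually at most $Kah(m)$, for a constant $K\ge e^{\kappa\ell}$ that depends only on $c$ and $\ell$.

\emph{Outgoing lines.} These are obtained from incoming lines by exchanging $(u,\pi,Z,p)$ with $(v,h,Z^{\mathsf T},\ell-p)$. An outgoing line at $m$ replaces $\widehat\delta_m$ by $\widehat\delta_m-\psi(\cdot+1/q)$, lowers $\eta(m)$ by at most $ae^{\kappa\ell}$, changes $\delta_\partial$ by at most $2\|\psi\|_\infty\pi(m)$, and costs at most $Ka\pi(m)$.

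\emph{Free lines.} Let $\zeta$ be a smooth probability density supported in a short interval $[-w,0]$. Build an incoming line at a fictitious state with position $\ell$, $v$-function $\zeta$ and $h$-value $1$, and then delete this state and the edge leading to it. As $\zeta$ vanishes on $[0,\infty)$, the deletion does not affect the defects of the new states. It raises $\eta(1)$ to $(q-c)h(1)$, and the cost is still at most $Ka$ if $K$ was chosen large enough. The defect $\delta_\partial$ decreases by $q^{-1}\sum_j\psi(\cdot+j/q)\zeta(-j/q)$. This function is uniformly as close to $\psi$ as we wish, if $w$ is small and then $q$ is large.

\emph{The induction.} Let $\gamma_r=\varepsilon2^{-r}/(6K(\ell+1))$. We construct finite systems $N_r$, $r\ge1$, of total cost $C_r$, such that
\begin{equation}\label{eq:induction}
\|\delta_n\|_\infty\le\gamma_r\pi(n),\qquad\|\widehat\delta_n\|_\infty\le\gamma_rh(n)\quad(n\in N_r),\qquad\|\delta_\partial\|_\infty\le\gamma_r .
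\end{equation}
Each defect can be approximated uniformly on $[0,\infty)$ by profiles with the required support and with no larger supremum norm. For $N_1$, take a free line whose profile is nonnegative and approximates $k$, with amplitude $a=(\ell+1)(\|k\|_\infty+1)$. Then \eqref{eq:amplitude} holds whatever $\varepsilon$ is, and $C_1\le Ka$.

Given $N_r$, attach to every $m\in N_r$ an incoming line with profile close to $\delta_m$ and amplitude $2^{-r}\pi(m)/(6K)$, and an outgoing line with profile close to $\widehat\delta_m$ and amplitude $2^{-r}h(m)/(6K)$. Condition \eqref{eq:amplitude} follows from \eqref{eq:induction}. As $\sum_{N_r}\pi(m)h(m)\le C_r$, we now have $\|\delta_\partial\|_\infty\le\gamma_r(1+4C_r)$. Then add a free line with profile close to $\delta_\partial$ and amplitude $2^{-r}(1+4C_r)/(6K)$. If the approximations are good enough and the rates $q$ are large enough, \eqref{eq:induction} holds at rank $r+1$ by (a). Moreover,
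\[
C_{r+1}-C_r\le\tfrac16\,2^{-r}(1+6C_r)\le2^{-r}(1+C_r).
\]
So $C_r$ increases to a limit $C_\infty\le e(1+C_1)$, which is bounded independently of $\varepsilon$.

\emph{The limit.} Let $N=\bigcup_rN_r$. By (b), the later lines lower $\iota(m)$ by at most $\pi(m)/6$ in total, and $\eta(m)$ by at most $h(m)/6$. This gives \eqref{D3} and, since $\iota$ and $\eta$ only decrease, \eqref{D4}. The sum in \eqref{D5} is at most $C_\infty-C_r$. The term added to $(uZ)_m$ at step $r+1$ is bounded by $\gamma_r\pi(m)$, so the series converges normally, and $\dot u=uZ$ by \eqref{eq:induction}. Similarly $\dot v=Zv$. Finally, in the system $N_r$ and for $0\le s\le T$,
\[
\Big|\frac d{ds}\sum_{N_r}u_n(s)v_n(T-s)\Big|=\Big|\sum_{N_r}\big(\delta_n(s)v_n(T-s)-u_n(s)\widehat\delta_n(T-s)\big)\Big|\le\gamma_rC_r .
\]
Integrating from $s$ to $T=s+t$ gives $|\sum_{N_r}u_n(s)v_n(t)-k(s+t)|\le\gamma_r(1+tC_r)$. This completes the proof of \eqref{D1}.
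\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:main}
Suppose that \eqref{eq:gateway} holds. For $s>0$, $P_{\tau+s}=\Lambda\QQ_s\tL$, and all the entries of $\QQ_s$ are positive. So every $P_{\tau+s}(x,\cdot)$ is equivalent to $\sum_n2^{-n}\tL(n,\cdot)$, and $t_P\le\tau$.

Conversely, let $\tau>340\,t_P$. We change the unit of time so that $\tau=170$. Then $t_P<1/2$, and Proposition~\ref{prop:network} applies.

\subsubsection{A signed system}
For each pair $e=(i,j)\in I^2$, let $C_e$ be the constant given by Proposition~\ref{prop:delay} for $k_{ij}$, $c$ and $\ell=70$, and let
\[
M_e=1+\|f_i\|_\infty+g_j(E)+\exp(c\ell)\big(\xi_i^{-1}+\xi_j^{-1}\big).
\]
First choose $\theta_e\in(0,1]$ with $\sum_e\theta_eC_eM_e\le1/4$. Then apply Proposition~\ref{prop:delay} with $\varepsilon=\theta_e/(4M_e)$, and denote the resulting set and weights by $N^e$, $\pi_e$ and $h_e$. From now on, $N$ is the disjoint union of the $N^e$, $Z$ is the corresponding block diagonal matrix, and $\pi=\theta_e\pi_e$, $h=\theta_eh_e$ on $N^e$. The vectors $\iota=-\pi Z-c\pi$ and $\eta=-Zh-ch$ still satisfy $\iota\ge\pi$ and $\eta\ge h$. For $n\in N^e$, put
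\[
\alpha(i,n)=u_n(0),\qquad\beta(n,j)=v_n(0),\qquad f_n=f_i*u_n,\qquad g_n=v_n*g_j,
\]
and let the other entries of $\alpha$ and $\beta$ be $0$. All orbits are considered at times $t\ge80$. From Proposition~\ref{prop:delay}\eqref{D1}, \eqref{eq:N2} and \eqref{eq:N3}, we get
\begin{gather}
\dot f_m=\sum_if_i\alpha(i,m)+\sum_nf_nZ(n,m),\qquad f_j=\sum_nf_n\beta(n,j)+\xi_jf_o,\label{eq:Sf}\\
\dot g_n=\sum_j\beta(n,j)g_j+\sum_mZ(n,m)g_m,\qquad g_i=\sum_m\alpha(i,m)g_m+\xi_ig_o,\label{eq:Sg}\\
f_o(t)\otimes g_o(t')+\sum_nf_n(t)\otimes g_n(t')=\bar\rho\,P_{t+t'+10},\label{eq:Sm}
\end{gather}
where $i,j$ range over $I$ and $n,m$ over $N$.

We next record some bounds. Integrating \eqref{eq:N1} over $[t-\ell,t]$ gives
\[
\int_0^\ell f_i(t-s)\,ds\le M_ef_o(t),\qquad\int_0^\ell g_j(t-s)\,ds\le M_eg_o(t).
\]
Combining this with Proposition~\ref{prop:delay}\eqref{D2}, \eqref{D4} and the choice of $\theta_e$ and $\varepsilon$, we obtain $\pi h\le\iota h\le1/4$, $\pi\eta\le1/4$, and
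\begin{equation}\label{eq:bounds}
\begin{aligned}
f_n&\ge-\tfrac14\pi(n)f_o,&\qquad \textstyle\sum_nh(n)|f_n|&\le\tfrac14f_o,\\
g_n&\ge-\tfrac14h(n)g_o,& \textstyle\sum_n\pi(n)|g_n|&\le\tfrac14g_o,\\
\alpha(i,n)&\ge-\tfrac14\xi_i\pi(n),& \textstyle\sum_n|\alpha(i,n)|h(n)&\le\tfrac14\xi_i,\\
\beta(n,j)&\ge-\tfrac14\xi_jh(n),& \textstyle\sum_n\pi(n)|\beta(n,j)|&\le\tfrac14\xi_j .
\end{aligned}
\end{equation}
In addition,
\begin{equation}\label{eq:bounds2}
\begin{gathered}
|f_n|\le M_e\pi_e(n),\qquad|g_n|(E)\le M_eh_e(n)\qquad(n\in N^e),\\
\sum_n|f_n|\eta(n)\le\tfrac14,\qquad\sum_n\iota(n)|g_n|(E)\le\tfrac14 .
\end{gathered}
\end{equation}

\subsubsection{Removing the signs}
Let $S=N\cup\{o\}$ and $h(o)=1$. The scalars $\pi h$ and $\iota h$ remain sums over $N$. For $n\in N$, define
\begin{align*}
F_n&=f_n+\pi(n)f_o,& F_o&=f_o-\sum_{m\in N}h(m)F_m,\\
G_o&=g_o-\sum_{m\in N}\pi(m)g_m,& G_n&=g_n+h(n)G_o,\\
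\ta(i,n)&=\alpha(i,n)+\xi_i\pi(n),&\ta(i,o)&=\xi_i-\sum_{m\in N}\ta(i,m)h(m),\\
\tb(o,j)&=\xi_j-\sum_{m\in N}\pi(m)\beta(m,j),&\tb(n,j)&=\beta(n,j)+h(n)\tb(o,j).
\end{align*}
By \eqref{eq:bounds}, the matrices $\ta$ and $\tb$ are nonnegative, and
\[
F_n\ge\tfrac34\pi(n)f_o,\qquad F_o\ge\tfrac12f_o,\qquad G_o\ge\tfrac34g_o,\qquad G_n\ge\tfrac12h(n)g_o .
\]
Substitution in \eqref{eq:Sf}--\eqref{eq:Sm} gives
\begin{gather}
f_o=\sum_{n\in S}F_nh(n),\qquad f_j=\sum_{n\in S}F_n\tb(n,j),\qquad g_i=\sum_{m\in S}\ta(i,m)G_m,\label{eq:nodes2}\\
\sum_{n\in S}F_n(t)\otimes G_n(t')=\bar\rho\,P_{t+t'+10}.\label{eq:mass}
\end{gather}
We claim that, for $n,m\in N$ and in integrated form,
\begin{equation}\label{eq:four}
\begin{aligned}
\dot F_m&=\sum_if_i\ta(i,m)+\sum_{n\in N}F_nZ(n,m)+f_o\,\iota(m),\\
\dot F_o&=\sum_if_i\ta(i,o)+\sum_{n\in N}F_n\big(\eta(n)-(\iota h)h(n)\big)-(c+\iota h)F_o,\\
\dot G_o&=\sum_j\tb(o,j)g_j+\sum_{m\in N}\iota(m)G_m-(c+\iota h)G_o,\\
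\dot G_n&=\sum_j\tb(n,j)g_j+\sum_{m\in N}\big(Z(n,m)+h(n)\iota(m)\big)G_m\\
&\qquad+\big(\eta(n)-(\iota h)h(n)\big)G_o .
\end{aligned}
\end{equation}
The first equation follows from \eqref{eq:N1}, \eqref{eq:Sf} and $\pi Z=-\iota-c\pi$. For the second, multiply the first by $h(m)$, sum over $m$, use $Zh=-\eta-ch$, and subtract from \eqref{eq:N1}. For the third, multiply the first equation of \eqref{eq:Sg} by $\pi(n)$, sum over $n$, and subtract from \eqref{eq:N1}. The fourth follows from the third and \eqref{eq:Sg}.

The second and third derivations exchange the order of a double sum involving $Z$. To justify this, fix $e$ and sum over the finite sets $N^e_r$ of Proposition~\ref{prop:delay}\eqref{D5}. By \eqref{eq:bounds2}, $F_n/\pi(n)$ and $|g_n|(E)/h(n)$ are bounded on $N^e$, uniformly in time. So the boundary terms tend to $0$ uniformly as $r\to\infty$. All the remaining series, including the sum over $e$, converge absolutely and boundedly by \eqref{eq:bounds} and \eqref{eq:bounds2}.

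Extend $Z$ to $S$ by $Z(o,o)=-c-\iota h$, the other new entries being $0$. Let $\Gamma=Z+R$, where, for $n,m\in S$,
\[
R(n,m)=\sum_i\tb(n,i)\ta(i,m)+h(n)\iota(m)\one_{\{m\ne o\}}+\big(\eta(n)-(\iota h)h(n)\big)\one_{\{n\ne o,\,m=o\}} .
\]
The matrix $R$ is nonnegative, and $R(o,n)$ and $R(n,o)$ are positive for all $n\in N$. By \eqref{eq:nodes2}, the equations \eqref{eq:four} read
\begin{equation}\label{eq:FG}
\dot F=F\Gamma,\qquad\dot G=\Gamma G .
\end{equation}
Furthermore, since $\sum_if_i\,g_i(E)=1$,
\begin{equation}\label{eq:flux}
\sum_{n,m\in S}F_nR(n,m)G_m(E)\le1+f_o\sum_{m\in N}\iota(m)G_m(E)+G_o(E)\sum_{n\in N}F_n\eta(n).
\end{equation}
By \eqref{eq:bounds2}, the right side is bounded uniformly in time and space. In particular, $R$ has finite entries.

\subsubsection{The chain}
The mass $w_n=G_n(t)(E)$ is positive and does not depend on $t$. Define
\[
\GG(n,m)=\frac{\Gamma(n,m)w_m}{w_n},\qquad\Lambda(x,n)=\frac{w_nF_n(80)(x)}{\bar\rho},\qquad\tL(n,\cdot)=\frac{G_n(80)}{w_n}.
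\]
By \eqref{eq:FG}, $\Gamma w=0$. So $\GG$ is an irreducible Markov generator on the countably infinite set $S$, which we identify with $\ZZ_+$. By \eqref{eq:mass}, $\Lambda$ and $\tL$ are Markov kernels with $\Lambda\tL=P_{170}$. Let $\QQ$ be the minimal semigroup generated by $\GG$.

Fix $x\in E$. By \eqref{eq:FG}, the probabilities
\[
\nu_t(n)=P_t\Lambda(x,n)=w_nF_n(80+t)(x)/\bar\rho
\]
solve the forward equation of $\GG$. Hence $\nu_t\ge\nu_0\QQ_t$ by minimality, see \cite[Chapter 2]{An}. It follows that the chain with initial law $\nu_0$ visits the complement of a finite set $S'$ before time $t$ with probability at most
\[
\nu_0(S\setminus S')+\frac1{\bar\rho}\int_0^t\sum_{n\in S',\,m\notin S'}F_n(80+s)(x)\big(Z(n,m)+R(n,m)\big)w_m\,ds .
\]
Let $S'\uparrow S$ along sets that consist of $o$ and of finitely many sets $N^e_r$. The contribution of $R$ tends to $0$ by \eqref{eq:flux} and dominated convergence. That of $Z$ tends to $0$ by \eqref{eq:bounds2} and Proposition~\ref{prop:delay}\eqref{D5}, if the indices $r$ grow fast enough. As $\nu_0$ charges every state, the chain does not explode.

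Both sides of $\nu_t\ge\nu_0\QQ_t$ are therefore probabilities, and so $P_t\Lambda=\Lambda\QQ_t$. Likewise, for any Borel set $B$, $(t,n)\mapsto\tL P_t(n,B)$ is a nonnegative solution of the backward equation by \eqref{eq:FG}. Hence $\tL P_t\ge\QQ_t\tL$, with equality because both are Markov kernels. This proves \eqref{eq:gateway}. \qed

\subsection{Proof of Theorem~\ref{thm:limit}}\label{ss:limit}
Let $d$ be a bounded metric for the topology of $E$. Choose $z_\tau(n)$ such that
\[
r_\tau(n):=\int d(z_\tau(n),y)\tL(n,dy)\le\tau+\inf_{z\in E}\int d(z,y)\tL(n,dy).
\]
Since $\XX^\tau_t$ has law $P_t\Lambda(x,\cdot)$ and $\Lambda\tL=P_\tau$, dominated convergence gives
\[
\EE[r_\tau(\XX^\tau_t)]\le\tau+\int P_t(x,dz)\int d(z,y)P_\tau(z,dy)\longrightarrow0 .
\]
For $f$ bounded and Lipschitz, and $\psi$ bounded and measurable,
\[
\big|f(z_\tau(n))\tL\psi(n)-\tL(f\psi)(n)\big|\le\operatorname{Lip}(f)\|\psi\|_\infty\,r_\tau(n).
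\]
Let $0<t_1<\dots<t_k$, and let $f_1,\dots,f_k$ be bounded and Lipschitz. We apply this bound at the times $t_k,\dots,t_1$ in turn, starting with $\psi=1$, and use the Markov property and $\QQ_s\tL=\tL P_s$ in between. With $\Psi=f_1P_{t_2-t_1}(f_2\cdots P_{t_k-t_{k-1}}f_k)$, we obtain
\[
\EE\Big[\prod_{i=1}^kf_i(z_\tau(\XX^\tau_{t_i}))\Big]=\EE[\tL\Psi(\XX^\tau_{t_1})]+\mathrm o(1)=P_{t_1+\tau}\Psi(x)+\mathrm o(1).
\]
By Lemma~\ref{lem:reg}\eqref{it:cont}, this tends to $P_{t_1}\Psi(x)=\EE[\prod_if_i(X_{t_i})]$. \qed

\subsection{Proof of Theorem~\ref{thm:1d}}\label{ss:1d}
Let $\omega(d\lambda)=e^{-\tau\lambda}\Delta(d\lambda)$, write $\langle\cdot,\cdot\rangle$ for the scalar product of $\LL^2(\omega)$, and put $z=-\lambda$. The measure $\omega$ has infinite support, and it has an exponential moment by \eqref{eq:theta}. Its orthonormal polynomials $\mathsf R_n(z)$, taken with positive leading coefficients, thus form a basis of $\LL^2(\omega)$. In this basis, multiplication by $z$ is a nonpositive, essentially self-adjoint Jacobi matrix $\mathsf J$ with positive off-diagonal entries. Set $e_n(x)=\langle\Phi_x,\mathsf R_n\rangle$.

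\begin{lemma}\label{lem:positive}
For all $n\in\ZZ_+$ and $x\in E$, $e_n(x)\ge0$.
\end{lemma}

\begin{proof}
Since $\Phi_l=1$, we have $e_0(l)>0$ and $e_n(l)=0$ for $n\ge1$. Let $x>l$. The functions $\chi_k$ are nondecreasing and positive to the right of $l$, and induction on $j$ gives $\chi_{k+j}\le\chi_k\chi_j\le\chi_k\chi_1^j/j!$. Hence
\[
\Big|\frac{\Phi_y-\sum_{j<k}\chi_j(y)z^j}{\chi_k(y)}-z^k\Big|\le\lambda^k\big(e^{\lambda\chi_1(y)}-1\big).
\]
As $y\downarrow l$, $\chi_1(y)\to0$, and the right side tends to $0$ in $\LL^2(\omega)$ by \eqref{eq:theta}.

The theorem of Karlin and McGregor \cite{KMcG} states that $\det[p_\tau(x_i,y_j)]\ge0$ whenever $x_0<\dots<x_n$ and $y_0<\dots<y_n$. Here $p_\tau(x_i,y_j)=\langle\Phi_{x_i},\Phi_{y_j}\rangle$ by \eqref{eq:spectral}. Take $x_n=x$. For $k=0,\dots,n-1$ in turn, subtract from row $k$ the combination of the preceding rows with coefficients $\chi_j(x_k)$, divide it by $\chi_k(x_k)$, and let $x_k\downarrow l$. This replaces $\Phi_{x_k}$ by $z^k$ and keeps the determinant nonnegative. Do the same with all the columns. We conclude that the matrix of scalar products between $(1,z,\dots,z^{n-1},\Phi_x)$ and $(1,z,\dots,z^n)$ has a nonnegative determinant. By the Gram--Schmidt formula, this determinant is a positive multiple of $e_n(x)$.
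\end{proof}

Parseval's identity in $\LL^2(\omega)$ and the spectral representation \eqref{eq:spectral} give
\begin{equation}\label{eq:en}
\begin{gathered}
\sum_ne_n(x)e_n(y)=p_\tau(x,y),\qquad P_te_n=\sum_ke^{t\mathsf J}(n,k)e_k,\\
\int e_ne_k\,d\mathrm m=e^{\tau\mathsf J}(n,k).
\end{gathered}
\end{equation}
Let $w_n=\int e_n\,d\mathrm m$. By Lemma~\ref{lem:positive} and the third identity, $w_n>0$. Integrating the first identity in $y$ gives $\sum_ne_n(x)w_n=1$, and in particular $w_n<\infty$. Define
\[
\Lambda(x,n)=e_n(x)w_n,\qquad\tL(n,dy)=\frac{e_n(y)\,\mathrm m(dy)}{w_n},\qquad\QQ_t(n,k)=\frac{e^{t\mathsf J}(n,k)w_k}{w_n}.
\]
By essential self-adjointness, $e^{t\mathsf J}$ is the limit of the exponentials of the finite sections of $\mathsf J$. So $\QQ$ is nonnegative, and it is the minimal semigroup of the tridiagonal matrix $\GG(n,k)=\mathsf J(n,k)w_k/w_n$. Since $\mathrm m$ is invariant, integrating the second identity in \eqref{eq:en} shows that $\QQ_t$ has row sums $1$. Hence $\GG$ generates a non-explosive birth-death chain. Now \eqref{eq:en} and the symmetry of $P_t$ give \eqref{eq:gateway} and $\tL\Lambda=\QQ_\tau$. As $\mathrm m\Lambda(n)=w_n^2$, both semigroups are unitarily equivalent to multiplication by $e^{-\lambda t}$ on $\LL^2(\Delta)$.

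Let $b_n$ and $d_n$ be the rates of this chain. The monic orthogonal polynomials of $\omega$, in the variable $\lambda$, have recurrence coefficients $B_n=b_n+d_n$ and $A_n=b_{n-1}d_n$, with $A_0=0$. The classical Hankel formulas give $A_n=H_{n-1}H_{n+1}/H_n^2$, and give $\widehat H_n/H_n$ for the determinant of the $n\times n$ section of $-\mathsf J$. This determinant equals $b_0\cdots b_{n-1}$. We deduce \eqref{eq:rates}, and item \eqref{it:sym} is proved.

By \cite[Lemma 2.1]{VA}, the recurrence coefficients satisfy the Toda equations
\[
\partial_\tau B_n=A_n-A_{n+1},\qquad\partial_\tau A_{n+1}=A_{n+1}(B_n-B_{n+1}).
\]
Solving them successively for the derivatives of $b_0,d_1,b_1,\dots$ gives item \eqref{it:toda}.

The two properties in item \eqref{it:unique} are clear for our kernels. In any gateway having them, $\tL(0,\cdot)=P_\tau(l,\cdot)$, and so $\Lambda(\cdot,0)=c_0p_\tau(l,\cdot)$ $\mathrm m$-almost everywhere. Therefore $\QQ_t(0,0)=P_t\Lambda(l,0)=c_0\vartheta(t+\tau)$ for $t>0$, and letting $t\to0$ gives $c_0=1/\vartheta(\tau)$. For a birth-death chain, the derivatives of $\QQ_t(0,0)$ at $t=0$ determine $b_0,d_1,b_1,\dots$ successively. This proves uniqueness.

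Finally, suppose that both boundaries are natural. Let $\psi_+$ and $\psi_-$ be the increasing and decreasing positive solutions of $\frac d{d\mathrm m}\frac d{ds}\psi=\psi$. By \cite{UZ}, the local martingales $e^{-t}\psi_\pm(X_t)$ are then martingales, that is, $P_t\psi_\pm=e^t\psi_\pm$. Given a gateway, the functions $\Psi_\pm=\tL\psi_\pm$ satisfy
\[
\Lambda\Psi_\pm=e^\tau\psi_\pm,\qquad\QQ_t\Psi_\pm=e^t\Psi_\pm .
\]
They are finite somewhere by the first identity, hence everywhere by the second and irreducibility. If the chain is upward skip-free, the backward equation gives $\GG\Psi_\pm=\Psi_\pm$. Since $\GG(n,n+1)>0$ for all $n$, the solutions of this recursion form a space of dimension one. Then $\psi_+$ and $\psi_-$ would be proportional, which is absurd. This proves item \eqref{it:natural}. \qed

\end{document}
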